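# Alternating Set Quantifiers and Built-in Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matz, Schweikardt and Thomas (2002) proved that the quantifier alternation hierarchy of monadic second-order logic is strict. We show that it stays strict in the presence of built-in relations. On graphs, this holds for a built-in linear order and, more generally, for all built-in relations of bounded clique-width. Over all finite relational signatures, it holds for arbitrary built-in relations, and for relation quantifiers of any fixed arity.

More precisely, $k$ blocks of $a$-ary quantifiers can express the parity of an $r$-ary relation on an ordered domain if and only if $r\le ak$. The case $k=1$ is a theorem of Ajtai (1983). It follows that, over finite structures, the number of set quantifier blocks induces a strict hierarchy inside closed monadic NP, as asked by Janin and Marcinkowski (2001).

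## 1 Introduction

A lower bound in logic says more about computation if it survives when formulas are given help. The usual form of help is a supply of *built-in relations*, such as a linear order or arithmetic, which depend only on the size of the input. This paper asks whether such help can replace an alternation between existential and universal set quantifiers.

### 1.1 Motivation and Related Work

For the first level of the monadic hierarchy, known as monadic NP, the effect of built-in relations has been studied extensively. Fagin [Fag75] showed that connectivity is not in monadic NP, so this class is not closed under complement. The result was later extended to built-in relations of moderate degree [FSV95], to a built-in linear order [Sch96], and to built-in trees [KS96]. Ajtai [Ajt83] allowed arbitrary built-in relations. He proved that existential quantifiers of arity $a$ cannot express the parity of an $(a+1)$-ary relation.

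The higher levels were separated by Matz, Schweikardt and Thomas [MT97, MST02], with refinements by Matz [Mat02, Mat12]. Their separations have been transferred to modal logic [Rei16] and to hierarchies of distributed decision [Rei24, MRST26]. The underlying lower bound uses the locality of first-order logic on grids, and a built-in order puts any two elements at distance one. The closest work involving an order is that of Bollig, Fortin and Gastin [BFG18], who translate existential monadic logic with the causal order of message sequence charts into automata. To our knowledge, it has remained open whether the monadic hierarchy is strict with a built-in linear order, or with arbitrary built-in relations.

Two related questions arise even without built-in relations. The first is whether alternation gives a strict hierarchy when the quantified relations have a fixed arity $a\ge2$. Makowsky and Pnueli [MP96] obtained a hierarchy by diagonalization, but they let the arity grow along with the number of alternations, and they also count first-order alternations.

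The second concerns *closed monadic NP*, introduced by Ajtai, Fagin and Stockmeyer [AFS00]. There, existential set quantifiers may be interleaved with first-order quantifiers. Two blocks of set quantifiers are stronger than one [AFS00], and Janin and Marcinkowski [JM01] asked whether every further block adds power.

### 1.2 Contribution

We prove that the monadic hierarchy is strict on graphs with any built-in relations of bounded clique-width. We also prove that it is strict with arbitrary built-in relations, if the input signature may depend on the level. The second proof answers the two related questions in the same setting. We do not settle the case of graphs with arbitrary built-in relations. We show that strictness there would imply new time–space lower bounds.

For graphs, our starting point is an idea of Reiter [Rei16]. He observed that on grids, the innermost block of set quantifiers can absorb the difference between a first-order and a modal *kernel*, the part of a formula that follows the set quantifiers. Higher levels are built syntactically from the first, so the two hierarchies agree level by level, and separations can be carried along encodings.

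Reiter uses this to weaken the kernel. Our proof for graphs uses it against a strengthened kernel. Given a sentence and its built-in relations, we choose an encoding on whose image the kernel is simple enough to be absorbed by the innermost block. The sentence then becomes a combinatorial object of the same alternation depth, for which a lower bound is available.

For built-in relations of bounded clique-width, the encoding spreads a graph over many layers, and the kernel becomes a small union of rectangles. For arbitrary built-in relations, the proof has a similar shape: under a random restriction, the kernel becomes a shallow decision tree. The latter argument is related to the oracle separations of the polynomial hierarchy [FSS84, Hås87]. The additional difficulty is that the kernel may have any number of first-order alternations, and these must not count against the level.

### 1.3 Outline

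Section 2 fixes the terminology and Section 3 states the results. Section 4 proves the main theorems from four propositions that it uses as black boxes. These are established in Sections 5 and 6, which can be read in either order.

## 2 Notation and Terminology

We write $[n]=\{1,\dots,n\}$, $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$. Logarithms are binary.

### 2.1 Structures and Built-in Relations

All structures are finite and all signatures are finite and relational. *Graphs* are undirected and loop-free, with signature $\{E\}$. A *property* is an isomorphism-closed class of structures over one signature.

A *built-in family* is a sequence $\mathfrak B=(B_n)_{n\ge1}$ of structures over a separate signature, where $B_n$ has domain $[n]$. It need not be computable. A sentence $\psi$ *defines* a property $\mathcal K$ *with* $\mathfrak B$ if, for every $n$ and every input structure $A$ with domain $[n]$,
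$$A\in\mathcal K\iff (A,B_n)\models\psi .$$
For graph properties, $A$ ranges over graphs only.

### 2.2 Alternation Hierarchies

Fix an arity $a\ge1$. Let $\Sigma^a_0$ be the class of first-order formulas. Let $\Sigma^a_{k+1}$ consist of the formulas $\exists\bar X\,\neg\psi$, where $\psi\in\Sigma^a_k$ and $\bar X$ is a possibly empty tuple of relation variables of arity at most $a$.

The negations of $\Sigma^a_k$-formulas form $\Pi^a_k$, and their Boolean combinations form $\mathrm{BC}\Sigma^a_k$. A property is in $\Delta^a_k$ if it has both a $\Sigma^a_k$- and a $\Pi^a_k$-definition. We omit the superscript in the monadic case $a=1$.

We identify equivalent formulas and use the standard closure properties. The class $\Sigma^a_k$ is closed under $\wedge$, $\vee$ and existential first-order quantifiers, which can be replaced by quantifiers over singletons. The dual holds for $\Pi^a_k$. Moreover, $\mathrm{BC}\Sigma^a_k\subseteq\Sigma^a_{k+1}\cap\Pi^a_{k+1}$.

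We also need classes in which first-order quantifiers are free of charge. Let $\Theta^a_0$ be first-order logic. Let $\Theta^a_{k+1}$ be the closure, under Boolean connectives and first-order quantifiers, of the formulas $\exists\bar X\,\psi$ with $\psi\in\Theta^a_k$ and $\bar X$ as above. Then $\mathrm{BC}\Sigma^a_k\subseteq\Theta^a_k$.

A formula of *closed monadic NP with $k$ blocks* is a prenex formula whose second-order quantifiers are monadic, existential, and arranged in at most $k$ consecutive groups. Such formulas belong to $\Theta_k$.

### 2.3 Clique-Width

Let $B$ be a structure whose relations have arity at most two, and let $U$ be a subset of its domain. Two elements $x,x'\in U$ are *twins in $U$* if
$$R(x,y)\Leftrightarrow R(x',y)\quad\text{and}\quad R(y,x)\Leftrightarrow R(y,x')$$
for every binary relation $R$ and every $y\notin U$. The *width* of $U$ is its number of twin classes.

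We use clique-width [CO00] only through the following immediate consequence of its definition. If $\mathfrak B$ has bounded clique-width, then for some constant $c$, every $B_n$ has a rooted binary tree with leaf set $[n]$ in which the set of leaves below each node has width at most $c$.

Examples are a linear order with its successor relation, forests, and structures of bounded treewidth, each with arbitrary unary predicates.

## 3 Main Results

Let $\mathrm{Even}_r$ be the property of $\{<,P\}$-structures stating that $<$ is a linear order and that the $r$-ary relation $P$ contains an even number of tuples. We extend the following two theorems.

**Theorem 1** (Matz, Schweikardt, Thomas [MST02, Mat02]). *For every $k\ge1$, some graph property is in $\Pi_k$ but not in $\Sigma_k$, and some graph property is in $\Delta_{k+1}$ but not in $\mathrm{BC}\Sigma_k$.*

**Theorem 2** (Ajtai [Ajt83]). *For every $a\ge1$, no $\Sigma^a_1$-sentence defines $\mathrm{Even}_{a+1}$ with any built-in family.*

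Table 1 compares them with our results.

| Witness in | Not definable in | Inputs | Built-in relations | Theorem |
|---|---|---|---|---|
| $\Pi_k$ | $\Sigma_k$ | graphs | none | 1 ∗ |
| $\Delta_{k+1}$ | $\mathrm{BC}\Sigma_k$ | graphs | none | 1 ∗ |
| $\Delta^{a+1}_1$ | $\Sigma^a_1$ | arity $a+1$ | arbitrary | 2 ∗ |
| $\Pi_k$ | $\Sigma_k$ | graphs | bounded clique-width | 3 (a) |
| $\Delta_{k+1}$ | $\mathrm{BC}\Sigma_k$ | graphs | bounded clique-width | 3 (b) |
| $\Delta^a_{k+1}\cap\Delta^{a+1}_k$ | $\Theta^a_k$ | arity $ak+1$ | arbitrary | 4 (a) |
| $\Pi^a_k$ | $\Sigma^a_k$ | arity $ak+1$ | arbitrary | 4 (b) |
| $\Pi_k$ | $\Sigma^a_k$ | arity depends on $a,k$ | arbitrary | 4 (c) |

*Table 1. Separations for all $a,k\ge1$. Asterisks mark earlier results. All witnesses are defined without built-in relations.*

**Theorem 3** (Graphs). *Let $k\ge1$.*

- **(a)** *Some graph property in $\Pi_k$ has no $\Sigma_k$-definition with any built-in family of bounded clique-width.*
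- **(b)** *Some graph property in $\Delta_{k+1}$ has no $\mathrm{BC}\Sigma_k$-definition with any such family.*

In particular, the monadic hierarchy is strict on linearly ordered graphs, and so is the order-invariant monadic hierarchy.

**Theorem 4** (Arbitrary built-in relations). *Let $a,k\ge1$.*

- **(a)** *If $r\le ak$, then $\mathrm{Even}_r$ is in $\Delta^a_k$. If $r>ak$, then it has no $\Theta^a_k$-definition with any built-in family.*
- **(b)** *Some property in $\Pi^a_k$, over a signature of maximal arity $ak+1$, has no $\Sigma^a_k$-definition with any built-in family.*
- **(c)** *Some property in the monadic class $\Pi_k$ has no $\Sigma^a_k$-definition with any built-in family.*

Thus, for each fixed arity the alternation hierarchy is strict, and for each fixed level the arity hierarchy is strict. Part (c) adds that no fixed increase in arity can compensate for a missing alternation.

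**Corollary 5.** *For every $k\ge1$, the property $\mathrm{Even}_{k+1}$ is in closed monadic NP with $k+1$ blocks. It is not in closed monadic NP with $k$ blocks, even with built-in relations.*

This corollary does not separate closed monadic NP from its complement class, which is a different question of [AFS00]. Also, its witnesses are not graph properties.

The next proposition explains why the input arity grows in Theorem 4.

**Proposition 6.** *Let $0<\varepsilon<k$. Suppose that a property is decided, on inputs with domain $[n]$, by deterministic branching programs of size $n^{O(1)}$ and length at most $n^{k-\varepsilon}$. Then it has a $\Sigma_k$-definition with some built-in family.*

An input of arity $r$ has $N=\Theta(n^r)$ bits. So for $a=1$, a witness of arity $r<k$ in Theorem 4 (b) would be a problem in the polynomial hierarchy without polynomial-size branching programs of length $N^{1+\delta}$, for some $\delta>0$. This applies to graphs as soon as $k\ge3$. The length bounds that we know of for explicit decision problems are within a logarithmic factor of linear [BSSV03]. Short of such an advance, the arity $k+1$ can be lowered by at most one.

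## 4 Top-Level Proofs

### 4.1 Two Combinatorial Lower Bounds

Let $\Omega$ be an alphabet of size $K\ge2$. A *rectangle* is a Cartesian product of two sets. Let $\mathrm{EQ}$ be the set of pairs $(u,v)\in\Omega^m\times\Omega^m$ with $u=v$. Let $\mathrm{FD}$ be the set of pairs with $u\ne v$ whose first difference is at an odd position.

**Lemma 7.**

- **(a)** *$\mathrm{EQ}$ is not a union of fewer than $K$ rectangles.*
- **(b)** *Let each of $S_1,\dots,S_q\subseteq\Omega^m\times\Omega^m$ be a union of at most $N$ rectangles. If $m\ge q+2$ and $K>(N+1)^q$, then $\mathrm{FD}$ is not a Boolean combination of $S_1,\dots,S_q$.*

*Proof.* For (a), a rectangle inside $\mathrm{EQ}$ contains at most one pair.

For (b), suppose that $\mathrm{FD}$ is such a combination. We show the following for $i=0,\dots,q+1$. Every $z\in\Omega^{m-1-i}$ is a common prefix of two words $u,v$ that first differ at position $m-i$, such that $(u,v)$ lies in at least $i$ of the sets $S_j$. For $i=q+1$ this is absurd.

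The case $i=0$ is trivial. For the step, let $z\in\Omega^{m-2-i}$. For each letter $\omega$, let $(u_\omega,v_\omega)$ be the pair given for $z\omega$. Label this pair by recording, for each $j$, either a rectangle of $S_j$ that contains it or the fact that there is none. There are at most $(N+1)^q$ labels, so two letters $\omega\ne\omega'$ receive the same one.

The pair $(u_\omega,v_{\omega'})$ then lies in every $S_j$ that contains $(u_\omega,v_\omega)$. Its first difference is one position earlier, at $m-1-i$. Hence exactly one of the two pairs is in $\mathrm{FD}$, and the new pair must lie in a further set $S_j$. ∎

For the second bound, let $T_{d,M}$ be the function computed by a read-once formula of depth $d$ whose gates have fan-in $M$ and alternate between $\vee$ and $\wedge$, with $\vee$ at the top.

**Theorem 8** (Håstad [Hås87, Ch. 6]). *For every $d\ge2$ there is a $\delta>0$ such that, for all large $M$, no circuit of depth $d$ with at most $2^{M^\delta}$ gates and bottom fan-in at most $M^\delta$ computes $T_{d,M}$.*

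Håstad's formulas have smaller fan-in at the top and bottom levels. Up to duality, they are restrictions of $T_{d,M}$.

### 4.2 Proving the Theorem on Graphs

*Proof of Theorem 3.* Fix $k$, and let $\Omega_m$ be an alphabet of size $K=\exp_{k+1}(m)$. Section 5 associates with each pair $u,v\in(\Omega_m)^m$ a class of graphs, called its *encodings*, and proves two facts.

- By Proposition 9, there are graph properties in $\Pi_k$ and in $\Delta_{k+1}$ that hold of an encoding of $(u,v)$ exactly when $(u,v)\in\mathrm{EQ}$ and $(u,v)\in\mathrm{FD}$, respectively.
- Let $\mathfrak B$ have bounded clique-width, and let $\psi_1,\dots,\psi_q$ be $\Sigma_k$-sentences. By Proposition 12, one can choose an encoding for each pair so that the pairs accepted by $\psi_j$ with $\mathfrak B$ form a union of at most $N=\exp_k(m^{O(1)})$ rectangles.

Since $K=\exp_k(2^m)$, we have $K>(N+1)^q$ for large $m$. Lemma 7 (a) now shows that the first property has no $\Sigma_k$-definition with $\mathfrak B$. Lemma 7 (b) shows that the second has no $\mathrm{BC}\Sigma_k$-definition with $\mathfrak B$. ∎

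### 4.3 Proving the Theorem on Arbitrary Built-in Relations

Interpret $<$ as the natural order on $[n]$ and fix the built-in relations. A sentence then computes a Boolean function of the $n^r$ variables $P(\bar b)$. A *$p$-random restriction* independently leaves each variable *live* with probability $p$, and otherwise sets it to a uniformly random bit.

Section 6 supplies the following facts.

- By Proposition 13, on ordered structures, the parity of the number of $r$-tuples $\bar y$ with $P(\bar z,\bar y)$ is expressible in both $\Sigma^a_k$ and $\Pi^a_k$ whenever $r\le ak$.
- By Proposition 15 (a), for each $\Theta^a_k$-sentence there is a $p\ge n^{-ak}(\log n)^{-O(1)}$ such that, with probability $1-o(1)$, a $p$-random restriction reduces its function to a decision tree of depth $O(\log n)$.
- By Proposition 15 (b), for each first-order kernel there is a $p\ge(\log n)^{-O(1)}$ such that, with probability $1-o(1)$, a $p$-random restriction reduces the kernel to a decision tree of depth $O(n^a)$. This holds simultaneously for all values of its free relation variables, provided their arity is at most $a$.

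*Proof of Theorem 4.* **(a)** The upper bound is Proposition 13. Let $r>ak$, and suppose that a $\Theta^a_k$-sentence defines $\mathrm{Even}_r$ with some built-in family. Apply Proposition 15 (a). The number of live variables is binomially distributed with mean $pn^r\ge n(\log n)^{-O(1)}$, so it exceeds $\sqrt n$ with probability $1-o(1)$.

Hence, for large $n$, the parity of more than $\sqrt n$ variables, or its negation, has a decision tree of depth $O(\log n)$. This is impossible, because such a tree must read every variable.

**(b)** Let $P$ have arity $ak+1$. Consider the property that $<$ is a linear order and every slice $\{\bar y:P(z,\bar y)\}$ has even size. It is in $\Pi^a_k$ by Proposition 13. Suppose that a $\Sigma^a_k$-sentence $\psi$ defines it with $\mathfrak B$.

For a set $Z$, let $P_Z$ be obtained from $P$ by toggling the tuple $(z,\min,\dots,\min)$ for each $z\in Z$. This relation is first-order definable. On ordered structures, the result $\psi[P_Z]$ of substituting it for $P$ holds exactly when $Z$ is the set of indices of odd slices. Therefore
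$$\text{“$<$ is a linear order”}\ \wedge\ \exists Z\,\bigl(\text{“$|Z|$ is even”}\wedge\psi[P_Z]\bigr)$$
defines $\mathrm{Even}_{ak+1}$ with $\mathfrak B$. As evenness of a set is in $\Sigma_1$, this sentence is in $\Sigma^a_k$, contradicting (a).

**(c)** Put $d=k+1$, take $\delta$ from Theorem 8, and choose an integer $c>a/\delta$. Let $P$ have arity $dc+1$. Let $\tau$ state that $<$ is a linear order and that
$$\exists\bar x_1\,\forall\bar x_2\cdots Q\bar x_d\;\text{“the set $\{y:P(\bar x_1,\dots,\bar x_d,y)\}$ has odd size”},$$
where each $\bar x_i$ is a $c$-tuple. The quoted condition has both a $\Sigma_1$- and a $\Pi_1$-form, so $\tau\in\Sigma_{k+1}$.

Suppose that a $\Sigma^a_k$-sentence $\psi$ defines the same property with $\mathfrak B$. Apply Proposition 15 (b) to its kernel. The variables are arranged in $n^{dc}$ rows $P(\bar x_1,\dots,\bar x_d,\cdot)$ of length $n$. The probability that some row has no live variable is at most $n^{dc}(1-p)^n=o(1)$. So some restriction simplifies the kernel and leaves a live variable in every row.

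Fix all but one live variable in each row. Up to negating inputs, $\tau$ now computes $T_{d,M}$ with $M=n^c$.

On the other hand, the $k$ blocks of $\psi$ give $k$ layers of gates of fan-in $2^{O(n^a)}$, above decision trees of depth $O(n^a)$. Write these trees as DNFs if the innermost block is existential, and as CNFs otherwise. Their top gates merge into the innermost layer. We obtain a circuit of depth $d$, size $2^{O(n^a)}$ and bottom fan-in $O(n^a)$. Since $n^a=o(M^\delta)$, this contradicts Theorem 8.

Finally, write $\tau$ as $\exists\bar X\,\pi$ with $\pi\in\Pi_k$, and regard $\pi$ as a sentence over the signature $\{<,P,\bar X\}$. If its property had a $\Sigma^a_k$-definition with $\mathfrak B$, then prefixing $\exists\bar X$ would give one for $\tau$. So $\pi$ is the required witness. ∎

*Proof of Corollary 5.* The upper bound is the last assertion of Proposition 13. The lower bound is Theorem 4 (a) with $a=1$. ∎

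## 5 Absorbing the Kernel on Layered Graphs

Throughout this section, $k\ge1$ is fixed. The contrast between towers of different heights comes from [MT97, MST02]. Comparing iterated power sets by short formulas is also a known technique; see, for example, [FG04].

### 5.1 Encoding Pairs of Words

Let $V_0=[m]$, let $V_{j+1}$ be the power set of $V_j$, and put $\Omega_m=V_{k+1}$. An *encoding* of $u,v\in(\Omega_m)^m$ is a graph built as follows, for some $L\ge2$.

1. The *left side* contains disjoint copies of $V_0,\dots,V_k$, called *levels*. A vertex on level $j+1$ is adjacent to its members on level $j$. There are also $m$ *roots*. The $i$-th root is adjacent to the members of $u_i$ on level $k$, and to the vertices $1,\dots,i$ on level $0$.
2. The *right side* is built in the same way from $v$.
3. For each $i\in[m]$, a path with $L-1$ inner vertices, called a *wire*, joins the two copies of $i$ on level $0$.
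4. These vertices fall into $2k+6$ *sorts*: the levels of each side, the left roots with odd index, those with even index, the right roots, and the inner vertices of wires. Number the sorts $2,\dots,2k+7$, and attach $j$ pendant leaves to each vertex of sort $j$.
5. Any number of isolated vertices may be added.

The vertices of sort $j$ are those with exactly $j$ neighbors of degree one, so each sort is first-order definable. We write $\mathrm{Left}_j$ and $\mathrm{Right}_j$ for the formulas defining the levels. Similarly, $\mathrm{LRoot}$, $\mathrm{Odd}$ and $\mathrm{RRoot}$ define the left roots, the odd left roots and the right roots.

**Proposition 9.** *There are a $\Pi_k$-sentence $\mathrm{eq}$ and a $\Sigma_{k+1}$-sentence $\mathrm{fd}$ that hold in an encoding of $(u,v)$ if and only if $(u,v)\in\mathrm{EQ}$ and $(u,v)\in\mathrm{FD}$, respectively. Over all graphs, $\neg\mathrm{fd}$ is also equivalent to a $\Sigma_{k+1}$-sentence.*

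*Proof.* Let $\mathrm{closed}(X)$ say that $X$ contains both or neither of the endpoints of each wire edge. This is first-order, because a wire edge joins an inner vertex to an inner vertex or to a vertex on level $0$. Define
$$\mathrm{same}_1(x,y):=\exists X\,\Bigl(\mathrm{closed}(X)\wedge\forall z\bigl(\mathrm{Left}_0(z)\to(X(z)\leftrightarrow E(x,z))\bigr)\wedge\forall z\bigl(\mathrm{Right}_0(z)\to(X(z)\leftrightarrow E(y,z))\bigr)\Bigr).$$
For a left vertex $x$ and a right vertex $y$ on level $1$, this says that they represent the same set. For a left and a right root, it says that they have the same index.

For $1\le j\le k$, let
$$\mathrm{same}_{j+1}(x,y):=\forall x'\,\forall y'\,\Bigl(\mathrm{Left}_j(x')\wedge\mathrm{Right}_j(y')\wedge\mathrm{same}_j(x',y')\to\bigl(E(x,x')\leftrightarrow E(y,y')\bigr)\Bigr).$$
Both sides contain all of $V_j$. By induction, $\mathrm{same}_j$ therefore expresses equality of the represented sets on level $j\le k$, and $\mathrm{same}_{k+1}$ expresses that two roots carry the same letter.

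We have $\neg\mathrm{same}_1\in\Pi_1$. If $\neg\mathrm{same}_j\in\Pi_j$, then $\mathrm{same}_{j+1}\in\Pi_j$, and hence $\neg\mathrm{same}_{j+1}\in\Pi_{j+1}$. So $\mathrm{same}_{k+1}\in\Pi_k$, and the following formulas are in $\Pi_k$ too:
$$\mathrm{agree}(x):=\forall y\,\bigl(\mathrm{RRoot}(y)\wedge\mathrm{same}_1(x,y)\to\mathrm{same}_{k+1}(x,y)\bigr),$$
$$\mathrm{eq}:=\forall x\,\bigl(\mathrm{LRoot}(x)\to\mathrm{agree}(x)\bigr).$$

Let $x'\prec x$ say that the $\mathrm{Left}_0$-neighbors of $x'$ form a proper subset of those of $x$. Let $\mathrm{lin}$ say that $\prec$ linearly orders the left roots. Both are first-order. Put
$$\mathrm{first}(x):=\mathrm{LRoot}(x)\wedge\neg\mathrm{agree}(x)\wedge\forall x'\,\bigl(\mathrm{LRoot}(x')\wedge x'\prec x\to\mathrm{agree}(x')\bigr),$$
$$\mathrm{fd}:=\mathrm{lin}\wedge\exists x\,\bigl(\mathrm{Odd}(x)\wedge\mathrm{first}(x)\bigr).$$
Then $\mathrm{fd}\in\Sigma_{k+1}$, and it has the stated meaning on encodings.

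In any graph satisfying $\mathrm{lin}$, either $\mathrm{eq}$ holds and no vertex satisfies $\mathrm{first}$, or exactly one vertex does. So $\neg\mathrm{fd}$ is equivalent to the $\Sigma_{k+1}$-sentence $\neg\mathrm{lin}\vee\mathrm{eq}\vee\exists x\,(\neg\mathrm{Odd}(x)\wedge\mathrm{first}(x))$. ∎

### 5.2 Splitting the Built-in Relations

From now on, $\mathfrak B$ has bounded clique-width.

**Lemma 10.** *There is a constant $w$ with the following property. For all $L\ge2$ and $s,t\ge1$, some $B_n$ has a partition into sets $D_0,\dots,D_L$ of width at most $w$, such that $|D_0|,|D_L|\ge t$ and $s\le|D_i|\le4^Ls$ for $0<i<L$.*

*Proof.* We may assume $t\ge4^Ls$. Let $n=5t$, and take a tree for $B_n$ as in Section 2.3, with width bound $c$. Walk down from the root, always moving to a child with at least half of the leaves.

Set $q_i=4^{i-1}s$ for $0<i<L$, and $q_L=2t$. Let $T_i$ be the last leaf set on the walk of size at least $q_i$. Then $T_1\subseteq\dots\subseteq T_L$ and $q_i\le|T_i|<2q_i$. With $T_0=\emptyset$, put
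$$D_i=T_i\setminus T_{i-1}\quad(0<i<L),\qquad D_0=T_L\setminus T_{L-1},\qquad D_L=[n]\setminus T_L.$$
The size bounds follow directly.

Each part has the form $T\setminus T'$, where $T'\subseteq T$ and both sets have width at most $c$. Two of its elements are twins in $T\setminus T'$ if they are twins in $T$ and are related in the same way to one representative of each twin class of $T'$. With $b$ binary built-in relations, the width is thus at most $w=c\cdot4^{bc}$. ∎

### 5.3 From Kernels to Rectangles

Fix a bound $h$ on the quantifier rank of the kernels under consideration, and put $R=7^h$ and $L=4R+1$. Given $m$, apply Lemma 10 with $s=(2k+8)m$ and with $t$ large enough for either side of an encoding, including its pendant leaves.

Place the left side in $D_0$, the right side in $D_L$, and the $i$-th inner vertex of each wire in $D_i$. Pendant leaves go into the same part as their neighbors, and all unused elements are isolated. We use the same placement for all $(u,v)$, and call the resulting graph $\mu(u,v)$. Every edge lies within a part or joins consecutive parts. The *middle* $C=D_1\cup\dots\cup D_{L-1}$ has size $O(m)$.

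Let $\psi$ be a formula whose free variables are set variables $\bar X$. A *row* consists of a word $u$ and a value for the traces of $\bar X$ on $D_0$. A *column* consists of a word $v$ and a value for the traces on $D_L$. For each value $\gamma$ of the traces on $C$, consider the set of row–column pairs for which $\psi$ holds in $(\mu(u,v),B_n)$. Let $\mathrm{cov}(\psi)$ be the least $N$ such that each of these sets is a union of at most $N$ rectangles.

We use Gaifman's theorem [Gai82] in the form given in [Lib04, Thm. 4.22]. Over any relational signature, a first-order sentence of rank at most $h$ is equivalent to a Boolean combination of *basic local sentences*
$$\exists x_1\cdots\exists x_e\,\Bigl(\bigwedge_{i<j}\mathrm{dist}(x_i,x_j)>2r\ \wedge\ \bigwedge_i\chi(x_i)\Bigr).$$
Here $r\le7^h$, and the truth of $\chi(x)$ depends only on the substructure induced by the ball of radius $r$ around $x$. The bound on $r$ does not depend on the signature.

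**Lemma 11.** *If $\theta$ is first-order of rank at most $h$, with only set variables free, then $\mathrm{cov}(\theta)\le2^{m^{O(1)}}$.*

*Proof.* We first remove the built-in relations between different parts. For $x\in D_i$ and $y\in D_j$ with $i\ne j$, the truth of a built-in atom on $(x,y)$ depends only on the twin classes of $x$ and $y$. So we introduce $(L+1)w$ unary predicates for these classes, and restrict each binary built-in relation to pairs within a single part.

The original relations are quantifier-free definable in the new structure. Hence $\theta$ translates into a sentence $\theta^*$ of the same rank, in which we treat $\bar X$ as unary predicates. As $m$ varies, only finitely many sentences $\theta^*$ arise. By Gaifman's theorem, each is a Boolean combination of sentences from one fixed finite list of basic local sentences, all with $r\le R$.

In the new structure, a step in the Gaifman graph changes the index of the part by at most one. Let
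$$U=D_0\cup\dots\cup D_{2R},\qquad W=D_{2R+1}\cup\dots\cup D_L.$$
Elements within distance $2R$ of $U$ lie in $D_0\cup C$, and those within distance $2R$ of $W$ lie in $C\cup D_L$. In particular, every path of length at most $2R$ from $U$ to $W$ lies entirely in $C$.

Fix $\gamma$ and a basic local sentence with parameters $e,r,\chi$. Call a set *good* if its elements satisfy $\chi$ and have pairwise distances greater than $2r$. The sentence says that there is a good set of size $e$. Goodness of a subset of $U$ depends only on the row, and goodness of a subset of $W$ only on the column.

Define the *profile* of a row as
$$\{(|Z|,\,Z\cap C): Z\subseteq U\text{ is good and }|Z|\le e\}.$$
There are at most $(e+1)(|C|+1)^e$ possible pairs, and hence $2^{m^{O(1)}}$ profiles.

Suppose that two rows have the same profile, and that the first, together with some column, admits a good set $Z$ of size $e$. The second row has a good set $Z'\subseteq U$ with the same size and the same trace on $C$ as $Z\cap U$. We claim that $Z'\cup(Z\cap W)$ is good for the second row and the same column.

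Only distances between $Z'$ and $Z\cap W$ need to be checked. A path of length at most $2r$ between these sets would lie in $C$, and so would start in $Z'\cap C\subseteq Z$. The structure on $C$ depends only on $\gamma$, so the path would also exist for the first row. This contradicts the goodness of $Z$.

Now group the rows by their profiles for all sentences on the list. Rows in the same group satisfy $\theta$ with the same columns. Each of the $2^{m^{O(1)}}$ groups therefore contributes one rectangle. ∎

The remaining levels follow syntactically, as in the levelwise argument of [Rei16].

**Proposition 12.** *Let $\psi_1,\dots,\psi_q$ be $\Sigma_k$-sentences. For each $m$, there are an $n$ and a choice of encodings $\mu(u,v)$ with domain $[n]$ such that each set $\{(u,v):(\mu(u,v),B_n)\models\psi_j\}$ is a union of at most $\exp_k(m^{O(1)})$ rectangles.*

*Proof.* Let $h$ bound the ranks of all the kernels, and take $\mu$ as above. We have
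$$\mathrm{cov}(\exists X\,\psi)\le2^{|C|}\,\mathrm{cov}(\psi),\qquad\mathrm{cov}(\neg\psi)\le2^{\mathrm{cov}(\psi)}.$$

For the first inequality, take the union over all traces of $X$ on $C$, and project away its traces on $D_0$ and $D_L$. The projection of a rectangle is a rectangle.

For the second, the complement of $\bigcup_{i\le N}I_i\times J_i$ is the union, over all $T\subseteq[N]$, of the rectangles
$$\{x:x\notin I_i\text{ for all }i\notin T\}\times\{y:y\notin J_i\text{ for all }i\in T\}.$$

By Lemma 11 and the first inequality, the innermost block together with the kernel has cover number $2^{m^{O(1)}}$. The innermost negation is counted as part of the kernel. Each of the other $k-1$ blocks adds one exponential and a factor $2^{O(m)}$, which gives the bound. ∎

## 6 Absorbing the Kernel on a Subcube

### 6.1 Defining Parity

**Proposition 13.** *Let $1\le r\le ak$. On linearly ordered structures, the statements that $\{\bar y:P(\bar z,\bar y)\}$ has even size and that it has odd size, where $\bar y$ is an $r$-tuple, are both expressible in $\Sigma^a_k$, and hence also in $\Pi^a_k$. For $a=1$, they are also expressible in closed monadic NP with $r$ blocks.*

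*Proof.* Let $\bar x$ be a tuple of at most $a$ variables, and order such tuples lexicographically. Suppose that $\chi(\bar x)$ and its negation are both expressible in $\Sigma^a_j$, and thus in $\Pi^a_j$. Further free variables are allowed.

For a relation variable $X$, let $\mathrm{jump}(\bar x)$ say that $X$ has different truth values on $\bar x$ and on its predecessor. For the least tuple, let it say that $X(\bar x)$ holds. The formula
$$\mathrm{run}(X):=\forall\bar x\,\Bigl(\bigl(\mathrm{jump}(\bar x)\wedge\chi(\bar x)\bigr)\vee\bigl(\neg\mathrm{jump}(\bar x)\wedge\neg\chi(\bar x)\bigr)\Bigr)$$
is in $\Pi^a_j$. It has exactly one solution $X$, namely the running parity of $\chi$. So the number of tuples satisfying $\chi$ is odd if and only if $\exists X\,(\mathrm{run}(X)\wedge X(\overline{\max}))$, and even if and only if $\exists X\,(\mathrm{run}(X)\wedge\neg X(\overline{\max}))$. Both formulas are in $\Sigma^a_{j+1}$.

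Split $\bar y$ into at most $k$ groups of at most $a$ variables, and apply this step once per group, starting from the atom $P(\bar z,\bar y)$.

For the last assertion, substitute the previously constructed existential formulas for $\chi$ and $\neg\chi$ at each step. They occur positively and have quantifier prefixes of the same shape, which merge block by block. Each step thus adds one block. ∎

### 6.2 Restricting Formulas

A family of Boolean functions has a *$(D,w)$-tree* if there is one decision tree of depth at most $D$ such that, at each of its leaves, every member of the family restricts to a function with a decision tree of depth at most $w$. Each member then has a decision tree of depth at most $D+w$.

**Theorem 14** (Multi-switching lemma, Håstad [Hås14, Lem. 3.8]). *There is a constant $\kappa\ge1$ with the following property. Let $\mathcal F$ be a family of at most $S$ DNFs of width at most $w$, and let $\rho$ be a $p$-random restriction. The probability that $\mathcal F|_\rho$ has no $(D,\lceil\log2S\rceil)$-tree is at most $S(\kappa pw)^D$.*

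The iteration below follows the way this lemma is applied to bounded-depth circuits [Hås14, Tal17]. We additionally track the free relation variables, so that a first-order quantifier costs a factor $\log n$ while a block of relation quantifiers costs a factor $n^a$.

For each $n$, fix an interpretation on $[n]$ of all symbols of the signature except $P$. A formula $\psi$, a value $\alpha$ for its free relation variables, and a value $\bar b$ for its free element variables determine a Boolean function $f_{\psi,\alpha,\bar b}$ of the entries of $P$. All relation variables have arity at most $a$. Implicit constants may depend on the formulas and on $a$.

**Proposition 15.**

- **(a)** *For each sentence $\psi\in\Theta^a_k$ there is a $p\ge n^{-ak}(\log n)^{-O(1)}$ such that, with probability $1-o(1)$ over a $p$-random restriction $\rho$, the function $f_\psi|_\rho$ has a decision tree of depth $O(\log n)$.*
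- **(b)** *For each first-order formula $\theta$ there is a $p\ge(\log n)^{-O(1)}$ such that, with probability $1-o(1)$, all the functions $f_{\theta,\alpha,\bar b}|_\rho$ have decision trees of depth $O(n^a)$.*

*Proof.* For a finite set $\Gamma$ of formulas, put $t_\Gamma=\log n$ if no relation variable is free in $\Gamma$, and $t_\Gamma=n^a$ otherwise. There are $2^{O(t_\Gamma)}$ values $\alpha$ for the free relation variables. For each of them, the family
$$\mathcal F_{\Gamma,\alpha}=\{f_{\psi,\alpha,\bar b}:\psi\in\Gamma,\ \bar b\text{ arbitrary}\}$$
has $n^{O(1)}$ members.

Call $\Gamma$ *$p$-tame* if, with probability $1-o(1)$ over a $p$-random restriction $\rho$, all the families $\mathcal F_{\Gamma,\alpha}|_\rho$ have $(O(t_\Gamma),O(\log n))$-trees. Both parts of the proposition follow from this claim:

> Every finite $\Gamma\subseteq\Theta^a_k$ is $p$-tame for some $p\ge n^{-ak}(\log n)^{-O(1)}$.

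We will use the following consequence of Theorem 14.

> $(\ast)$ Let $t\ge\log n$. Consider $2^{O(t)}$ families, each consisting of $n^{O(1)}$ DNFs of width at most $w$. With probability $1-o(1)$, a $1/(2\kappa w)$-random restriction gives all of them $(O(t),O(\log n))$-trees.

Indeed, for $D=ct$, each family fails with probability at most $n^{O(1)}2^{-ct}$. A union bound proves $(\ast)$ when the constant $c$ is large enough. Note also that a $p$-random restriction followed by an independent $p'$-random restriction is a $pp'$-random restriction.

*Atoms.* A set of atomic formulas is $1$-tame, since each of its functions depends on at most one variable.

*First-order steps.* Let $\Gamma'$ be $p$-tame. Suppose that every member of $\Gamma$ has the form $\psi$, $\neg\psi$, $\psi\vee\psi'$ or $\exists x\,\psi$ with $\psi,\psi'\in\Gamma'$, and that $\Gamma$ and $\Gamma'$ have the same free relation variables. We show that $\Gamma$ is $p'$-tame for some $p'=\Omega(p/\log n)$.

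Fix a restriction $\rho$ under which each $\mathcal F_{\Gamma',\alpha}$ has a tree $T_\alpha$ as in the definition. At a leaf $\lambda$ of $T_\alpha$, each member of $\mathcal F_{\Gamma,\alpha}|_\rho$ is a disjunction of functions with decision trees of depth $O(\log n)$. It is therefore a DNF of width $O(\log n)$.

There are $2^{O(t_\Gamma)}$ pairs $(\alpha,\lambda)$. Apply $(\ast)$ to the corresponding families, using a second restriction $\rho'$. Restrict $T_\alpha$ by $\rho'$, and append to each surviving leaf $\lambda$ the tree obtained for $(\alpha,\lambda)$. The result is an $(O(t_\Gamma),O(\log n))$-tree for $\mathcal F_{\Gamma,\alpha}|_{\rho\rho'}$.

*Second-order steps.* Let $\Gamma'$ be $p$-tame, and suppose that every member of $\Gamma$ has the form $\exists\bar X\,\psi$ with $\psi\in\Gamma'$. We show that $\Gamma$ is $p'$-tame for some $p'=\Omega(p/n^a)$.

Fix a restriction $\rho$ as in the definition for $\Gamma'$. All the restricted functions of $\Gamma'$ have decision trees of depth $O(n^a)$. Each member of $\mathcal F_{\Gamma,\alpha}|_\rho$ is a disjunction of such functions, taken over the values of $\bar X$. It is therefore a DNF of width $O(n^a)$, with any number of terms. Apply $(\ast)$ with $t=t_\Gamma$ and one family for each $\alpha$.

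By the definition of $\Theta^a_k$, every finite subset of it is reached from a set of atoms by $k$ second-order steps and a constant number of first-order steps. This proves the claim. ∎

### 6.3 Simulating Branching Programs

It remains to prove Proposition 6. The argument is Nepomnjaščiĭ's method of guessing intermediate configurations [Nep70].

*Proof of Proposition 6.* Name the nodes of the program by the $c$-tuples over $[n]$, for a constant $c$. Unused tuples are rejecting sinks, and every sink moves to itself. With built-in relations that describe the program, a first-order formula $\mathrm{step}_0(\bar x,\bar y)$ says that on the given input, the program moves from $\bar x$ to $\bar y$.

Put $g=\lceil n^{1-\varepsilon/k}\rceil$, so that $g^k\ge n^{k-\varepsilon}$. For large $n$, the domain contains $g+1$ disjoint segments, numbered $0,\dots,g$, each long enough to hold the binary code of a node. With further built-in relations, “segment $i$ of the set $X$ codes the node $\bar x$” is first-order.

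Let $\mathrm{step}_{j+1}(\bar x,\bar y)$ say that there is a set $X$ with the following properties:

- every segment of $X$ codes a node;
- segment $0$ codes $\bar x$, and segment $g$ codes $\bar y$;
- any two nodes coded by consecutive segments satisfy $\mathrm{step}_j$.

Then $\mathrm{step}_j$ expresses that $g^j$ moves lead from $\bar x$ to $\bar y$. If $\mathrm{step}_j$ has a $\Pi_j$-form, then $\mathrm{step}_{j+1}\in\Sigma_{j+1}$. By determinism, $\neg\mathrm{step}_{j+1}(\bar x,\bar y)$ is equivalent to $\exists\bar y'\,(\bar y'\ne\bar y\wedge\mathrm{step}_{j+1}(\bar x,\bar y'))$, so $\mathrm{step}_{j+1}$ has a $\Pi_{j+1}$-form as well.

The required $\Sigma_k$-sentence says that $\mathrm{step}_k$ leads from the source to an accepting sink. The finitely many small values of $n$ are handled by a first-order sentence. ∎
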